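\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand\Real{{\mathbb R}}
\newcommand\pf{\noindent\emph{Proof. }}
\newcommand\epf{\hfill$\square$\medskip}

\begin{document}

\title{A shooting approach to normal form validation:\\
gluing and Shil'nikov chaos in the centrally symmetric triple instability.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The equation $\dddot x+\beta\ddot x+\dot x=\mu x(1-x^2)$ is the asymptotic normal form of a triple instability with central symmetry. C. Toniolo, G. Russo, S. Residori and C. Tresser proposed it as a model for laser induced nematodynamics, after simulations showed a gluing bifurcation with a spiraling approach to the origin, and chaos at weaker dissipation. Both phenomena are organized by a pair of homoclinic orbits whose existence rested on numerical evidence. We prove, without computer assistance, that such a pair exists for some $\mu$ at every dissipation $\beta\ge 1/3$. It produces Shil'nikov horseshoes when $\beta\le 2/\sqrt{23}$ and a gluing of stable cycles when $\beta\ge2$. At $\beta=2$, the value used in those simulations, the gluing takes place at a saddle-focus. Every saddle index between $9/10$ and $2$ is realized, and the pairs survive the terms neglected in the normal form. It follows that every generic centrally symmetric unfolding of a triple zero eigenvalue contains Shil'nikov chaos arbitrarily close to the singularity.
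\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}

Toniolo, Russo, Residori and Tresser \cite{TRRT} read three features off the polarimetric signal of a nematic film: three degrees of freedom, a central symmetry, and a gluing bifurcation with complex stable eigenvalues. Normal form theory then led them to
\begin{equation}\label{model}
\dddot x+\beta\ddot x+\dot x=\mu x(1-x^2),\qquad \beta,\mu>0,
\end{equation}
whose simulations resemble the experiment closely. The equation goes back to \cite{CTA}, and its role near a triple instability to \cite{ACST}. Its homoclinic bifurcation curves have since been charted numerically in great detail \cite{XPS}.

The local theory of homoclinic orbits explains these computations, provided that the orbits exist. Existence is known in neighboring problems:

- in piecewise linear relatives of Eq.~(\ref{model}), which can be integrated piece by piece \cite{ACT};

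- in generic unfoldings of a triple zero \emph{without} symmetry, by the theorem of Ib\'a\~nez and Rodr\'{\i}guez \cite{IR,BIR}, the closest earlier result;

- in certain analytic unfoldings of Hopf-zero singularities \cite{BIS}, and in particular models through validated numerics, as in \cite{CW}.

\noindent
For the \emph{axial} symmetry, Dumortier and Kokubu \cite{DK} found heteroclinic cycles accompanied by horseshoes. We know of no proof of a saddle-focus loop for Eq.~(\ref{model}), nor of an analogue of \cite{IR} under \emph{central} symmetry. The argument of \cite{IR} starts from a quadratic term, which this symmetry forbids.

\subsection{The results and the protocol}

The origin of Eq.~(\ref{model}) has one eigenvalue $\lambda>0$ and two stable ones. The \emph{saddle index} $\delta$ is the distance from the stable eigenvalues to the imaginary axis, divided by $\lambda$. A \emph{principal pair} is a pair $\pm x(t)$ of orbits homoclinic to the origin such that $x$ rises monotonically to a maximum $M>1$, falls monotonically to $2/3$, and afterwards satisfies $|x|<2/3$.

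\begin{thm}\label{main}
(A) For every $\beta\ge1/3$ there is $\mu>0$ for which Eq.~(\ref{model}) has a principal pair.

(B) If $1/3\le\beta\le2/\sqrt{23}=0.417\ldots$, then $\mu$ can be chosen so that the origin is a saddle-focus with $\delta<1$. The flow has horseshoes at these and all nearby parameters.

(C) If $\beta\ge2$, then $\mu$ can be chosen so that $\delta>1$ and a gluing bifurcation takes place. Just below this value of $\mu$ there are two stable cycles exchanged by the symmetry, and just above it there is a stable symmetric cycle. For $\beta=2$ the origin is a saddle-focus.

(D) For every $\delta\in[9/10,2]$ there are $\beta,\mu$ with a principal pair to a saddle-focus of index $\delta$. If $\delta>1$, they can be chosen so that a gluing bifurcation takes place along the parameter curve of constant index.
\end{thm}

Next let $Z_\eta$, $\eta\in\Real^3$, be a smooth family of odd vector fields on $\Real^3$, where $Z_0$ has linear part $y\,\partial_x+z\,\partial_y$. Call the family \emph{generic} if two conditions hold. First, the coefficients of the characteristic polynomial of $DZ_\eta(0)$ are local coordinates near $\eta=0$. Second, the coefficient $a$ of $x^3\partial_z$ in $Z_0$ is not zero.

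\begin{thm}\label{unfold}
Let $Z_\eta$ be generic with $a<0$, and let $\delta\in[9/10,2]$. There are parameters $\eta\to0$ at which $Z_\eta$ has a symmetric pair of loops, shrinking to the origin, homoclinic to a saddle-focus of index $\delta$. For $\delta<1$ they are accompanied by horseshoes. For $\delta>1$ the stable cycles of both sides of the gluing occur at nearby parameters. If $a>0$, the same holds for $-Z_\eta$. In particular, every generic family has horseshoes arbitrarily close to the singularity.
\end{thm}

The proof is a shooting argument in the tradition of Wa\.zewski \cite{Waz}, as used for the Lorenz equations in \cite{HT,Leo}. Its protocol has three steps.

1) {\bf Bounding the first pulse} of the unstable separatrix, uniformly on an unbounded parameter region.

2) {\bf Building a switch}, that is, a linear observable which records the side on which the separatrix misses the origin, however often it spirals first.

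3) {\bf Reading the switch} on two opposite sides of the region, so that every path between them meets a homoclinic pair.

Steps 1) and 2) occupy Sections \ref{gross} and \ref{switch}. Section \ref{back} recalls the two local theorems that we need. Section \ref{fine} carries out step 3) and proves the theorems, and Section \ref{disc} discusses what remains open.

\section{Extracting Gross Features of the Separatrix from the Equation}\label{gross}

\subsection{Normalization and balance laws}

Taking $1/\lambda$ as the unit of time turns Eq.~(\ref{model}) into
\begin{equation}\label{norm}
x'''+bx''+\nu x'=f(x):=\kappa x(1-x^2),\qquad \kappa=1+b+\nu,
\end{equation}
with $\beta=b/\sqrt\nu$ and $\mu=\kappa\nu^{-3/2}$. We work in the region
\[
\Omega=\{(b,\nu):\ 0\le\nu\le 23/4,\ \ b\ge\sqrt\nu/3\},
\]
which includes the limiting side $\nu=0$. The characteristic polynomial at the origin is $(s-1)\chi(s)$, where $\chi(s)=s^2+(1+b)s+\kappa$. Hence:

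- the origin is a saddle-focus exactly when $4\nu>(b+1)(b-3)$, and then $\delta=(1+b)/2$;

- $\delta>1$ whenever $b>1$, also for real eigenvalues, because $\chi(-1)>0$.

From now on $x(t)$ is the unstable separatrix that leaves the origin with $x>0$. We write
\[
X=\kappa x^2,\qquad F(x)=\int_0^xf,\qquad n=1+\nu,\qquad Y_0=\chi(3)=12+4b+n.
\]
Differentiation gives three balance laws:
\begin{align*}
E&=x'x''+\tfrac b2x'^2-F, & E'&=x''^2-\nu x'^2,\\
G&=xx''-\tfrac12x'^2+bxx'+\tfrac\nu2x^2, & G'&=bx'^2+xf,\\
W&=\tfrac12(x''+bx')^2+\tfrac\nu2x'^2-fx'-bF, & W'&=\big(3X-(1+b)n\big)x'^2.
\end{align*}
Forms like $G$ are classical in third order oscillation theory \cite{Han}, and $W$ is a Lyapunov function of the kind used by Ezeilo \cite{Eze}.

The function $r=x-x'$ satisfies
\begin{equation}\label{filter}
r''+(1+b)r'+\kappa r=\kappa x^3.
\end{equation}
This linear equation is stable. So if $x(t)$ has a finite limit, the whole orbit converges to an equilibrium.

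\subsection{The rise}

\begin{lem}\label{rise}
For parameters in $\Omega$, the separatrix increases until a time $t_0$ at which it has a nondegenerate maximum $M>1$. The number $X_0=\kappa M^2$ satisfies
\[
\tfrac{8}{27}Y_0\le X_0<\tfrac12Y_0 .
\]
If $\nu>4$, then also $x''(t_0)\ge-2M$.
\end{lem}

\pf Put
\[
\sigma=r/x=1-x'/x,\qquad \psi=\sigma'/\sigma,\qquad Y=X/\sigma,\qquad g=r'/r=\psi+1-\sigma .
\]
By Eq.~(\ref{filter}),
\begin{equation}\label{sys}
Y'=Y(2-2\sigma-\psi),\qquad g'=Y-\chi(g).
\end{equation}
We also use
\[
Q=x''-x+\frac{4\kappa}{Y_0}x^3=x\sigma\Big(\sigma-2-\psi+\frac{4Y}{Y_0}\Big),
\]
for which Eq.~(\ref{norm}) gives
\begin{equation}\label{Qeq}
Q'+bQ=x\sigma\Big(n-(n+12\sigma)\frac Y{Y_0}\Big).
\end{equation}
Let $j=0$ if $\nu\le4$, and $j=1$ if $\nu>4$. We claim that, as long as $\sigma\le1$,
\begin{equation}\label{three}
\psi>0,\qquad g<3-j\sigma,\qquad Q<0 .
\end{equation}

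Near $t=-\infty$ the separatrix is an odd power series, $x=e^t-\kappa e^{3t}/(2Y_0)+\cdots$. Thus $\sigma$ is small and positive, and substitution in Eq.~(\ref{sys}) gives
\[
\psi=2-\theta\sigma+O(\sigma^2),\qquad \frac Y{Y_0}=1-\Big(1-\frac\theta2\Big)\sigma+O(\sigma^2),\qquad
\theta=\frac{8+6b+2\nu}{31+6b+\nu}\in(0,1).
\]
It follows that $g=3-(1+\theta)\sigma+O(\sigma^2)$ and $Q/x=3(\theta-1)\sigma^2+O(\sigma^3)$. So (\ref{three}) holds initially.

Suppose that (\ref{three}) holds before a time $t$ with $\sigma(t)\le1$. We derive two bounds on $Y$, valid up to and including $t$. Since $0<\psi<2+(1-j)\sigma$ before $t$,
\[
\frac{d\ln Y}{d\sigma}=\frac{2(1-\sigma)}{\sigma\psi}-\frac1\sigma\ \ge\ -\frac{3-j}{2+(1-j)\sigma}.
\]
Thus $Y_0/Y$ is at most $(1+\sigma/2)^3$ if $j=0$, and at most $e^\sigma$ if $j=1$. By convexity,
\begin{equation}\label{low}
Y_0/Y\le1+K\sigma,\qquad K=19/8\ \ (j=0),\qquad K=e-1\ \ (j=1).
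\end{equation}
In both cases $Kn<12$ and $K\le19/8$. Next, integrating $Qx'<0$ gives $x'^2<x^2-2\kappa x^4/Y_0$, which reads
\begin{equation}\label{up}
Y<Y_0(1-\sigma/2).
\end{equation}
Now none of the inequalities (\ref{three}) can fail at $t$:

- From $Q\le0$ and (\ref{low}) we get $\psi\ge\sigma-2+4/(1+19\sigma/8)>1/7$.

- If $g=3$ and $j=0$, then $g'=Y-Y_0<0$ by (\ref{up}).

- If $g=3-\sigma$ and $j=1$, then $\psi=2$, and (\ref{up}) gives
\[
(g+\sigma)'=Y-Y_0+(9+b)\sigma-\sigma^2<\tfrac12\sigma(5-2b-\nu)<0,
\]
since $\nu>4$ and $b>2/3$.

- The right side of Eq.~(\ref{Qeq}) is negative, by (\ref{low}) and $Kn<12$. So $Q$ cannot reach $0$.

This proves the claim. Because $\psi>1/7$, $\sigma$ reaches $1$ at a finite time $t_0$. There $x'=0$, $x''=-\psi M<0$ and $X_0=Y$. The bounds on $X_0$ are (\ref{low}) and (\ref{up}), and $\psi<2$ when $j=1$. Finally $(1+K)\kappa=n+Kn+(1+K)b<Y_0$, so (\ref{low}) gives $M>1$.
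\epf

\subsection{The beginning of the fall}

The \emph{first descent} is the maximal interval $(t_0,t_1)$, $t_1\le\infty$, on which $x'<0$.

\begin{lem}\label{fall}
The first descent crosses the level $x=1$.
\end{lem}

\pf Let $\xi=x-1$, $\nu_0=\min(\nu,4)$ and $\Gamma=\xi\xi''-\frac12\xi'^2+\frac12\nu_0\xi^2$. Then
\[
\Gamma'+b\Gamma=-\tfrac b2\xi'^2-(\nu-\nu_0)\xi\xi'-\big(\kappa x(1+x)-\tfrac12b\nu_0\big)\xi^2 .
\]
For $x\ge1$ the last bracket is at least $2n$. Also $(\nu-\nu_0)^2\le4bn$ on $\Omega$. So the right side is nonpositive for $x\ge1$.

We have $\Gamma<0$ when $x$ rises through $1$, hence for as long as $x\ge1$. This makes $\sqrt\xi$ strictly concave. After $t_0$ it therefore decreases to $0$ in finite time, and $\Gamma<0$ forces $\xi'\ne0$ there.
\epf

\section{Using the Gross Features to Devise a Switch}\label{switch}

\subsection{The switching variable}

Let $c$ be the positive root of $c^3+bc^2+\nu c=2\kappa/3$. Evaluating the left side at $2/3$ shows that $c>2/3$. Set $B=b+c$ and $N=cB+\nu$, so that $cN=2\kappa/3$. Then Eq.~(\ref{norm}) is equivalent to
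\begin{equation}\label{Usys}
x''+Bx'+Nx=NU,\qquad U'=c\,\big(U-h(x)\big),\qquad h(x)=\tfrac12(3x^3-x),
\end{equation}
where the first equation defines $U$. This $c$ makes $h$ small on a long interval: $h\ge-1/9$ for $x\ge-2/3$, and $h\le1/9$ for $x\le2/3$. Fix $\ell=0.1115$, slightly above $1/9$. Then:

\smallskip
(P) \emph{If $x\ge-2/3$ and $U\le-\ell$, then $U'<0$. If $x\le2/3$ and $U\ge\ell$, then $U'>0$.}
\smallskip

Let $q$ be the factor by which the free oscillator $z''+Bz'+Nz=0$ reduces its amplitude in half a turn. With $J=4N/B^2-1$, it is $q=e^{-\pi/\sqrt J}$ if $J>0$, and $q=0$ otherwise.

\begin{lem}\label{num}
On $\Omega$ we have $\ell+(M+\ell)q<2/3$.
\end{lem}

\pf It suffices to prove $(9M+1)q<4.99$. By Lemma \ref{rise}, $M^2<\bar M^2:=Y_0/(2\kappa)\le13/2$. If $J\le3$, then $(9M+1)q<24e^{-\pi/\sqrt3}<4$.

Suppose that $J>3$. We have $J=3+4u(\nu u-b)$ with $u=1/B<u_0:=1/(b+2/3)$. Since $\nu u>b$,
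\[
J\le J_0:=3+4u_0(\nu u_0-b)=\tfrac83u_0+4\nu u_0^2-1 .
\]
At fixed $\nu$, and where $J_0>0$, we have $\partial_b\ln J_0\le-u_0$, while $\partial_b\ln\bar M^2<4/Y_0<u_0$. So both $J_0$ and $\bar M^2J_0$ increase when $b$ is lowered to the boundary $\nu=9b^2$. On that boundary
\[
J_0=\frac{12+12b+315b^2}{(2+3b)^2},\qquad \bar M^2=\frac{13+4b+9b^2}{2(1+b+9b^2)},
\]
and $J_0>3$ means $b>1/12$. After clearing denominators, $\bar M^2J_0<19$ becomes
\[
(50b-4)+b\,(354-2085b+3078b^2)+243b^4>0 .
\]
This holds for $b>1/12$, since the quadratic factor has negative discriminant.

Thus $M^2J<19$, and $q\le e^{-\pi M/\sqrt{19}}\le e^{-0.72M}$. Maximizing over $M$ gives $(9M+1)q\le12.5\,e^{-0.92}<4.99$.
\epf

\begin{lem}\label{swing}
Suppose that $x$ decreases from a critical point with $x\le M$. As long as it keeps decreasing and $U\ge-\ell$, we have $x>-2/3$. Symmetrically, if $x$ increases from a critical point with $x\ge-M$, then $x<2/3$ as long as it keeps increasing and $U\le\ell$.
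\end{lem}

\pf The function $z=x+\ell$ satisfies $z''+Bz'+Nz\ge0$. It starts with $z'=0$ and $z''\le0$, hence with $0\le z\le M+\ell$.

In the half plane $z'<0$, draw the arc of the free oscillator from $(M+\ell,0)$ to $(-(M+\ell)q,0)$. At a point of this arc, the velocity of our orbit is the tangent vector plus a nonnegative multiple of $(0,1)$. So the orbit cannot pass below the arc. (Slightly enlarging $\ell$ and $M$ makes this comparison strict.) Hence $x\ge-\ell-(M+\ell)q$, and Lemma \ref{num} applies.
\epf

\subsection{Three types of parameters}

Let $t_*$ be the first time after $t_0$ at which $x=2/3$ or $x'=0$. It is finite, by Lemma \ref{fall} and the absence of equilibria in $[2/3,1)$.

If $x'(t_*)=0$, then $x''(t_*)>0$. Indeed $x''=0$ would give $x'''=f>0$, which is incompatible with $x'<0$ just before. In this case $U(t_*)>x(t_*)\ge2/3$. In all cases $t_*$ depends continuously on the parameters.

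Let $T\le\infty$ be the first time from $t_*$ on at which $|U|\ge\ell$. A parameter has \emph{type $+$}, \emph{type $-$} or \emph{type $0$} according as $U(T)>0$, $U(T)<0$ or $T=\infty$.

\begin{lem}\label{types}
Types $+$ and $-$ are open in $\Omega$. At type $0$ the separatrices form a principal pair. If $G>0$ at some time in $[t_*,T]$, then the type is the sign of $x$ at that time.
\end{lem}

\pf Suppose that $|U(t_*)|\le\ell$, so that $x(t_*)=2/3$ and $x'(t_*)<0$. By (P), $U\ge-\ell$ on $[t_0,t_*]$. Applying Lemma \ref{swing} to the successive monotone pieces of $x$ gives
\[
|x|<2/3\qquad\text{for } t_*<t\le T .
\]
If $T$ is finite, (P) now shows that $U$ crosses $\pm\ell$ transversally at $T$. This proves openness, the case $|U(t_*)|>\ell$ being immediate.

If $T=\infty$, the orbit is bounded by Eq.~(\ref{Usys}), and $G$ is nondecreasing after $t_*$. On the limit set $G'=0$, hence $x=0$. So the orbit tends to the origin.

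For the last claim, write
\[
G=NxU-\tfrac12(x'+cx)^2-\big(bc+\tfrac12(\nu+c^2)\big)x^2 .
\]
Thus $G>0$ implies $xU>0$. The inequality $G>0$ persists until $T$, so $x$ and $U$ keep their sign. It also prevents convergence to the origin, so $T$ is finite.
\epf

The type can often be read from the first descent alone.

\begin{lem}\label{read}
If the first descent reaches $x=-2/3$, the type is $-$. If $\nu>0$ and the first descent ends at a finite time with $x>0$, the type is $+$.
\end{lem}

\pf If the type is not $-$, then (P) gives $U\ge-\ell$ all along the first descent while $x\ge-2/3$. By Lemma \ref{swing}, the level $-2/3$ is not reached.

In the second situation, $x'(t_1)=0$ and $x''(t_1)\ge0$, so $G(t_1)>0$ and $U(t_1)>0$. If $t_1\le T$, apply Lemma \ref{types}. If $T<t_1$, type $-$ is impossible, because (P) would give $U(t_1)<0$.
\epf

\section{Background on Symmetric Homoclinic Pairs}\label{back}

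Consider a smooth odd vector field on $\Real^3$ with a pair of homoclinic loops to a hyperbolic origin whose unstable manifold has dimension one. For nearby odd fields, follow the positive separatrix until it returns close to the origin. Its signed distance $\Delta$ from the local stable manifold is the \emph{splitting}, counted positively on the side of the positive separatrix.

The splitting depends continuously on the field in the $C^1$ topology. In analytic families, measured along the unstable direction at a fixed time, it is analytic in the parameters. We use two classical results.

\medskip
\emph{{\bf Shil'nikov's chaos theorem \cite{Sh65,Tre}.} If the origin is a saddle-focus with $\delta<1$, every neighborhood of a loop contains a horseshoe: a hyperbolic invariant set on which a return map is conjugate to a full shift on at least two symbols. Each horseshoe persists under small perturbations.}

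\medskip
\emph{{\bf The gluing theorem \cite{Sh63,GGT,SSTC}.} Suppose that $\delta>1$, and consider an odd field close enough to the given one. If $\Delta>0$, it has two stable cycles, one near each loop, exchanged by the symmetry. If $\Delta<0$, it has a stable symmetric cycle that follows each loop once.}

\medskip
Neither statement requires $\Delta$ to have a nonzero derivative with respect to a parameter.

\section{Extracting Finer Features and Locating the Homoclinic Pairs}\label{fine}

\subsection{The side of small $\nu$}

\begin{lem}\label{minus}
A point of $\Omega$ has type $-$ if $\nu=0$, and also if $b\le1$ and $\nu\le1/4$.
\end{lem}

\pf Suppose that the first descent does not reach $-2/3$. It then ends, at a finite or infinite time, at a point with $x'=0$ and $|x|<1$. There $E=-F\le0$. For $\nu=0$ this is absurd, since $E$ increases from $E(-\infty)=0$.

In the second case, Lemma \ref{rise} gives $X_0-2\kappa\ge(50-22b-46\nu)/27>0.6$. Hence $M>\sqrt2$ and
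\[
E(t_0)=\tfrac14M^2(X_0-2\kappa)>0.15M^2 .
\]
On the descent, $x$ covers an interval of length $L\le M+2/3<3M/2$. Regard the speed $y=-x'$ as a function of $x$, with maximum $\bar y$. It vanishes at both ends, so the Cauchy--Schwarz inequality gives
\[
\int x''^2dt=\frac49\int\Big(\frac{d\,y^{3/2}}{dx}\Big)^2dx\ge\frac{16\,\bar y^3}{9L},\qquad\text{while}\qquad \int x'^2dt\le\bar yL .
\]
The change of $E$ is thus at least $16\bar y^3/(9L)-\bar yL/4\ge-\sqrt3L^2/48>-0.09M^2$. So $E$ is positive at the end, a contradiction. Lemma \ref{read} concludes the proof.
\epf

\subsection{The side $\nu=23/4$}

\begin{lem}\label{plus}
Every point of $\Omega$ with $\nu=23/4$ has type $+$.
\end{lem}

\pf Here $b\ge\sqrt{23}/6>0.79$ and $\kappa=b+27/4$. Lemma \ref{rise} gives
\begin{equation}\label{top}
X_0<2b+75/8,\qquad x''(t_0)\ge-2M .
\end{equation}
We show that the first descent neither reaches $x=0$ nor tends to the origin. It must then end at a finite time with $x>0$, and Lemma \ref{read} applies.

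\medskip
\emph{Case $b\ge13/4$.} Since $2\kappa-X_0>33/8$,
\[
W(t_0)=\tfrac12x''(t_0)^2-\tfrac b4M^2(2\kappa-X_0)\le\big(2-\tfrac{33}{32}b\big)M^2<-1.35M^2 .
\]
On the descent, while $x\ge0$,
\[
x'''+bx''\ge f(M)=-M(X_0-\kappa)\ge-2bM .
\]
Hence $x''\ge-2M$. Writing $x=M(1-w)$, we obtain $|x'|\le2M\sqrt w$. Moreover
\[
3X-(1+b)n\le\big(\tfrac{225}8+6b\big)(1-w)^2-\tfrac{27}4(1+b).
\]
The right side is convex and decreasing for $w\in[0,1]$. It is below $19$ at $w=0$ and negative at $w=1/4$. So $W$ can increase by at most
\[
\int_0^{1/4}19(1-4w)\,2M^2\sqrt w\,dw=\tfrac{19}{15}M^2<1.27M^2 .
\]
Thus $W<-0.08M^2$ on this part of the descent, whereas $W\ge0$ on the plane $x=0$.

\medskip
\emph{Case $b\le13/4$.} The origin is a saddle-focus, so no orbit tends to it with $x>0$ throughout. On the descent, while $x>0$, put $\tau=-x'/x$ and $\phi=\tau'$. Then
\[
X'=-2\tau X,\qquad \phi'=X-(\kappa+\nu\tau-b\tau^2+\tau^3)+(3\tau-b)\phi .
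\]
We claim that $\phi\le\bar\phi(\tau):=2+\gamma\tau$, where $\gamma=1$ if $b\le2$, and $\gamma=1/2$ otherwise. The claim keeps $\tau$ bounded on bounded time intervals, so $x$ cannot reach $0$.

At $t_0$ we have $\tau=0$ and $\phi\le2$. Wherever $\phi=\bar\phi$, we have $(\phi-\bar\phi)'=X-R(\tau)$, with
\[
R=\kappa+2b+2\gamma+\big(\nu-6+\gamma(b+\gamma)\big)\tau-(b+3\gamma)\tau^2+\tau^3 .
\]
Let $\hat X(\tau)$ solve $\bar\phi\,d\hat X/d\tau=-2\tau\hat X$ with $\hat X(0)=X_0$. As long as $\phi\le\bar\phi$,
\[
\big(\ln(\hat X/X)\big)'=2\tau(1-\phi/\bar\phi)\ge0,
\]
and so $X\le\hat X(\tau)$. It is therefore enough to prove $\hat X<R$ for $\tau\ge0$.

By (\ref{top}), $R(0)-X_0>b+2\gamma-21/8>0$. The ratio $R/\hat X$ increases if $\Pi=\bar\phi\,dR/d\tau+2\tau R$ is positive. Expanding,
\[
\Pi=p+\tau\,(A+m\tau-D\tau^2+2\tau^3),
\]
where
\[
\begin{array}{c|cccc}
 & p & A & m & D\\ \hline
\gamma=1 & 2b+3/2 & 3b+25/4 & 3/2 & 2b+3\\
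\gamma=1/2 & b & 9b/4+19/2 & 9/2 & 2b+3/2
\end{array}
\]
For $\tau\le1$ the bracket is positive because $A>D$. For $\tau\ge1$ it is at least $A+m-D^3/27$. This expression is concave in $b$. For $\gamma=1$ it exceeds $1$ at $b=0$ and $b=2$. For $\gamma=1/2$ it exceeds $2$ at $b=2$ and $b=13/4$. Hence $\Pi>0$, and the claim follows.
\epf

\subsection{The pairs of the model}

\begin{lem}\label{path}
Every analytic path in $\Omega$ from $\nu=0$ to $\nu=23/4$ has finitely many points of type $0$. At one of them at least, the splitting changes from negative to positive.
\end{lem}

\pf Near a parameter of type $0$, the separatrix comes close to the origin before time $T$. If $\Delta=0$, it stays there and the type is $0$. Otherwise it goes on to follow the local unstable branch on which $x$ has the sign of $\Delta$. On both branches $G=(\frac12+b+\frac\nu2)x^2+O(x^4)>0$. By Lemma \ref{types}, the type is locally the sign of $\Delta$.

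Points of type $0$ form a closed subset of the path. Its accumulation points form a closed set, which is also open because $\Delta$ is analytic. By Lemmas \ref{minus} and \ref{plus} the endpoints have types $-$ and $+$, so there is no accumulation point. The type is constant between consecutive points of type $0$, so it must change from $-$ to $+$ at one of them.
\epf

\noindent\emph{Proof of Theorem \ref{main}.} Fix $\beta\ge1/3$. The path $(b,\nu)=(\beta w,w^2)$, $0\le w\le\sqrt{23}/2$, lies in $\Omega$. For $w>0$ it represents Eq.~(\ref{model}) with this $\beta$ and with
\[
\mu=w^{-3}+\beta w^{-2}+w^{-1},
\]
which decreases with $w$. Lemma \ref{path} provides an interior point carrying a principal pair. This is (A).

If $\beta\le2/\sqrt{23}$, then $b<1$ at that point. So the origin is a saddle-focus with $\delta<1$, and Shil'nikov's theorem gives (B).

If $\beta\ge2$, then $b\le1$ would force $\nu\le1/4$, which Lemma \ref{minus} excludes. So $b>1$ and $\delta>1$. As $\mu$ increases, $\Delta$ passes from positive to negative, and the gluing theorem applies. For $\beta=2$ we have $4\nu=b^2>(b+1)(b-3)$, so the origin is a saddle-focus. This is (C).

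For (D), use the path $b=2\delta-1$, $0\le\nu\le23/4$. It lies in $\Omega$ because $b\ge4/5>\sqrt{23}/6$. Since $b\le3$, the origin is a saddle-focus of index $\delta$ for all $\nu>0$. Apply Lemma \ref{path} and, when $\delta>1$, the gluing theorem.
\epf

\subsection{The pairs of a generic unfolding}

\noindent\emph{Proof of Theorem \ref{unfold}.} Reversing time and replacing $y$ by $-y$ preserves the linear part of $Z_0$ and changes $a$ into $-a$. So we may assume that $a<0$.

Take as coordinates $x$ and its first two derivatives along the linearized field. This linear change is the identity at $\eta=0$, and it respects the symmetry. With the coefficients of the characteristic polynomial as parameters, the family becomes
\[
\dot x=y+H_1,\qquad \dot y=z+H_2,\qquad \dot z=\eta_1x-\eta_2y-\eta_3z+H_3,
\]
where the $H_i$ vanish to third order at the origin. Following the scaling of \cite{ACST,TRRT}, set
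\[
\eta=(\epsilon^3\kappa,\epsilon^2\nu,\epsilon b),\qquad
(x,y,z)=\sqrt{\kappa/|a|}\;\epsilon^{3/2}(\bar x,\epsilon\bar y,\epsilon^2\bar z),\qquad \bar t=\epsilon t,
\]
with $\kappa=1+b+\nu$. We obtain Eq.~(\ref{norm}), written as a system, plus an odd perturbation with no linear part. On compact sets this perturbation is $O(\epsilon)$, together with any fixed number of derivatives.

Fix $b=2\delta-1$, and let $\nu_*>0$ be a point where $\Delta$ changes sign, given by Lemma \ref{path}. For any sufficiently small $d>0$, the splitting has opposite signs at $\nu_*\pm d$. These signs persist for all small $\epsilon$, so the perturbed splitting vanishes in between. This yields a loop, and the symmetry yields its partner.

The linear part is unperturbed, so the origin is a saddle-focus of index exactly $\delta$. In the original coordinates the loops have size $O(\epsilon^{3/2})$. If $\delta<1$, apply Shil'nikov's theorem. If $\delta>1$, apply the gluing theorem at $\nu_*\pm d$.
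\epf

\section{Discussion and Further Remarks}\label{disc}

\subsection{On the former evidence}

The gluing reported in \cite{TRRT} occurs at $\beta=2$, $\mu\approx1.8527$. These values correspond to $\lambda\approx2/3$ and $(b,\nu)\approx(3,9/4)$, well inside $\Omega$. The order of events seen there, with two cycles at smaller $\mu$ and one at larger $\mu$, is the order in Theorem \ref{main}(C).

Theorem \ref{unfold} adds that this scenario does not depend on the truncation. Any generic centrally symmetric triple instability with $a<0$ displays both the spiraling gluing and Shil'nikov chaos.

\begin{rem}
One principal pair has a closed form, which offers a check on Section \ref{gross}. At $(b,\nu)=(5,2)$, Eq.~(\ref{sys}) is solved by $\psi=2-2\sigma/3$ and $Y=35(1-\sigma/3)^2$. This gives
\[
x=\sqrt{105/8}\;e^t(1+e^{2t})^{-3/2},
\]
with $M^2=35/18$, against the bound $35/16$ of Lemma \ref{rise}. The eigenvalues are real here, so this solution does not reach the saddle-focus regime.
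\end{rem}

\subsection{Reach and limitations of the method}

The threshold $\beta=1/3$ comes from our estimates, mainly Lemma \ref{num}, and we do not claim that it is sharp. In particular the value $\beta=0.2$, also simulated in \cite{TRRT}, is not covered. We have not proved that the principal pair is unique for given $\beta$, nor that the splitting has a simple zero.

The chaos obtained here is that of horseshoes, which need not be attracting. Whether it coexists with the principal gluing when $\delta>1$, as the co-induced chaos discussed in \cite{TRRT} suggests, is left open. So is the derivation of Eq.~(\ref{model}) from the equations of nematodynamics.

\end{document}
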